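# Magnetic Weyl asymptotics near the boundary by complex translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's two-term local spectral asymptotics for the two-dimensional magnetic Schrödinger operator near a Dirichlet or Neumann boundary. In the non-degenerate case one argument gives the remainder $O(\mu^{-1}h^{-1})$ for all $1\le\mu\le h^{-1}$. In the generic case, for $\mu$ close to $h^{-1}$, we recover his Dirichlet estimates and improve his Neumann estimate. No propagation of singularities and no pseudodifferential or Fourier integral operator calculus is used.

## 0. Introduction

Let
$$A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=hD_j-\mu V_j,\qquad 1\le\mu\le h^{-1},\tag{0.1}$$
be self-adjoint in $L^2(X)$, where $X\subset\mathbb R^2$ coincides with $\{x_1>0\}$ in $B(0,1)$. In this ball the coefficients are real and smooth, $(g^{jk})$ is uniformly positive, and the Dirichlet or the magnetic Neumann condition is imposed. Nothing is assumed outside the ball. Put
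$$F=|\partial_1V_2-\partial_2V_1|\,(\det g^{jk})^{1/2},\qquad W=-V/F,\qquad \hbar=\mu h,\qquad \mathsf E=\mathbf 1_{(-\infty,0)}(A).$$
For $\psi\in C_0^\infty(B(0,\frac12))$ we estimate
$$\mathsf R(\psi)=\Big|\operatorname{Tr}\psi\mathsf E-\frac\mu h\int_X\mathcal N\Big(\frac W\hbar\Big)\psi F\,dv_g-\Big(\frac\mu h\Big)^{1/2}\int_{\partial X}\mathcal N_b\Big(\frac W\hbar\Big)\psi F^{1/2}ds_g\Big|.\tag{0.2}$$
Here $\mathcal N$ counts Landau levels and $\mathcal N_b$ is the half-plane correction (see §1.3). This is the remainder $\mathsf R^{\mathsf{MW}}$ in formula (3.17) of Ivrii [I].

We assume that $F\ge\epsilon_0$ and $|\nabla W|\ge\epsilon_0$ on $\operatorname{supp}\psi$. On $\partial X\cap\operatorname{supp}\psi$ we assume one of
$$|\nabla_{\partial X}W|\ge\epsilon_0,\tag{0.3}$$
$$|\nabla_{\partial X}W|+|\nabla^2_{\partial X}W|\ge\epsilon_0 .\tag{0.4}$$
Under (0.3) we prove $\mathsf R\le C\mu^{-1}h^{-1}$. Under (0.4) we prove $\mathsf R\le Ch^{-1/2-C_0\delta}$ for $\mu\ge h^{\delta-1}$. These estimates give Theorem 3.1 and all five parts of Theorem 3.16 of [I], its final results for (0.1). The comparison is made in §4.3. We do not treat the Schrödinger–Pauli operator with $\mu h\gg1$ [I, Section 4] or the weak-field variants [I, Theorem 2.26(ii)–(v)].

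The only earlier proof we know is that of [I]. It rests on the propagation theorems, microlocal canonical forms and successive approximations of the monograph [I2], and it separates several ranges of $\mu$.

Our starting point is that the local trace is unchanged when $\psi$ and the coefficients are translated together along the boundary. Under (0.3) an imaginary translation makes the operator strictly dissipative. The resolvent near the real axis can then be computed by ordinary perturbation theory. The error $\mu^{-1}h^{-1}$ arises only in removing the unknown part of $A$.

Several ingredients are borrowed.

- Almost analytic translation of a trace is the method of Dimassi and Sjöstrand [DS]; see also [ADF]. Its Taylor-polynomial form goes back to [JMP].
- The Tauberian formula is Pleijel's [P], and the weighted resolvent bounds are of Combes–Thomas type [CT].
- Freezing the coefficients and cancelling the first correction by parity is done in [CFFH], for smooth functions of the operator and for energies between Landau levels.
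- Using the direction of motion that leaves the boundary is Seeley's idea [S], as applied in [I]. The covering in §4.1 follows [I, §3.2], and §4.2 adapts the classical coherent-state method.

### Plan of the article

Section 1 fixes coordinates and describes the model operator. Section 2 contains the resolvent estimates. Section 3 treats (0.3), and Section 4 treats (0.4) and states the final results. The appendix concerns the harmonic oscillator on a half-line.

## 1. Preliminary discussion

Throughout, $h$ is small and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Constants depend on $\epsilon_0$, on ellipticity, and on finitely many derivatives of the coefficients and of $\psi$. We fix a smooth function $\zeta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

### 1.1. Precanonical form

Up to sign, the magnetic form is the area form of the metric with inverse matrix $g^{jk}/F$. Near any smooth curve, write this metric in Fermi coordinates as $dr^2+J^2ds^2$ with $J|_{r=0}=1$. Put $x_1=\int_0^rJ\,dr$ and $x_2=\pm s$, with the sign that makes the magnetic form $dx_1\wedge dx_2$. After a gauge transformation, $A$ acts locally in $L^2(\rho\,dx)$, with a smooth $\rho>0$, as
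$$A=\rho^{-1}\sum P_j\,\rho FG^{jk}P_k-FW,\qquad P_1=hD_1,\quad P_2=hD_2-\mu x_1 .\tag{1.1}$$
Here $\det G=1$ and $F\,dv_g=dx$. On the curve $x_1=0$ we have $G=I$ and $F^{1/2}ds_g=dx_2$. If the curve is $\partial X$, the boundary condition is $u=0$ or $\partial_1u=0$.

The antiunitary map $u\mapsto\overline{u(x_1,-x_2)}$ preserves this form, so we may choose the sign of $\partial_2W$. The guiding centre is $x+Y$, where $Y=\mu^{-1}(P_2,-P_1)$. It commutes with $P_1,P_2$, because
$$[P_j,x_k]=-ih\delta_{jk},\qquad [P_j,Y_k]=ih\delta_{jk}.\tag{1.2}$$

### 1.2. Elliptic estimates

Give $H^k$ the norm $\sum_{|\alpha|\le k}\|P^\alpha u\|$. Let $\mathcal D$ be $H^2$ on the plane, or its subspace defined by the boundary condition on the half-plane.

On a disc of radius $h$, a dilation and a gauge change turn $P_1,P_2$ into $D_1,\ D_2-\hbar x_1$. Since $\hbar\le1$, the standard local elliptic estimates up to the boundary and the interpolation inequalities hold uniformly in these norms. So does the Sobolev inequality
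$$|u(y)|\le Ch^{-1}\|u\|_{H^2}.\tag{1.3}$$
The squared Hilbert–Schmidt norm of a map into $L^2$ is the integral of the squared norms of its point evaluations. Hence multiplication by $\varphi$ satisfies
$$\|\varphi:H^2\to L^2\|_2^2\le Ch^{-2}\textstyle\int|\varphi|^2dx.\tag{1.4}$$
For an interval $I$ put $\Pi_I=\mathbf 1_I(hD_2)$.

**Lemma 1.1.** *Let $\varphi$ be supported in a fixed compact set and bounded in $C^2$. If $I\subset(-\infty,2\lambda)$ with $\lambda\ge1$, then on the half-plane*
$$\|\Pi_I\varphi:H^2\to L^2\|_2^2\le C\lambda\mu^{-1}h^{-2}.$$

*Proof.* Let $v(x_1,\xi)$ be the unitary $h$-Fourier transform of $\varphi u$ in $x_2$, and let $k=\langle\xi-\mu x_1\rangle$. For each $\xi$, the Schwarz inequality in $x_2$ bounds the $L^2(dx_1)$ norms of $k^2v$ and $kh\partial_1v$ by $Ch^{-1/2}\|u\|_{H^2}$. Therefore
$$k^3|v|^2\le\int|\partial_1(k^3|v|^2)|\,dx_1\le Ch^{-2}\|u\|_{H^2}^2 .$$
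Now integrate $k^{-3}$ over $x_1>0$, $\xi<2\lambda$. ∎

### 1.3. Spectrum of the model operator

Let $\lambda_j(\eta)$ and $\upsilon_j(s,\eta)$, $j\ge0$, be the eigenvalues and real normalized eigenfunctions of $-\partial_s^2+(s-\eta)^2$ on $s>0$ with our boundary condition. Put $r_0=(h/\mu)^{1/2}$ and
$$\mathcal N(\tau)=\frac1{2\pi}\#\{j:2j+1<\tau\},\qquad n(s,\tau)=\frac1{2\pi}\sum_j\int_{\lambda_j(\eta)<\tau}\upsilon_j(s,\eta)^2d\eta-\mathcal N(\tau),$$
$$\mathcal N_b(\tau)=\int_0^\infty n(s,\tau)\,ds .$$
Lemma A.1 shows that the boundary integral in (0.2) converges absolutely.

By the Fourier transform in $x_2$, the spectral function of $\bar A=P_1^2+P_2^2$ on the half-plane has diagonal
$$\mu h^{-1}\big(\mathcal N(\tau/\hbar)+n(x_1/r_0,\tau/\hbar)\big).\tag{1.5}$$
On the plane the term $n$ is absent. There the same formula holds for $\sum G^{jk}P_jP_k$ with any constant $G>0$ of determinant $1$.

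## 2. Resolvent estimates

### 2.1. Dissipative operators

Let $h\le\nu\le1$. Consider complex-valued *data* $a=(G,\beta,f,U)$ on $\mathbb R^2$ with $G$ symmetric, $\operatorname{Re}G\ge c$ and $|a|+|\nabla a|+\nu|\nabla^2a|\le C$. For the half-plane we also require $G^{12}=0$ at $x_1=0$. On $\mathcal D$ put
$$L=\sum P_je^\beta G^{jk}P_k+e^\beta U,\qquad \rho=e^\beta f,\qquad R=L^{-1}\rho .$$
If $f=1/F$ and $U=-W-zf$, then $R$ is the resolvent of (1.1).

For $0<\kappa\le1$, call the data *$\kappa$-admissible* if
$$|\operatorname{Im}G|+h|\nabla\operatorname{Im}G|+h|\nabla\operatorname{Im}\beta|\le\epsilon_1\kappa,$$
and either $-\operatorname{Im}U\ge\kappa$ everywhere or $\operatorname{Re}U\ge\kappa$ everywhere. For a small constant $\epsilon_1$ this implies
$$\|L^{-1}\|_{L^2\to\mathcal D}+\|L^{-1}\|_{\mathcal D^*\to L^2}\le C/\kappa.\tag{2.1}$$

Indeed, replace $G,\beta$ by their real parts. Then $e^{-\beta}L$ becomes $U$ plus a non-negative self-adjoint operator in $L^2(e^{\operatorname{Re}\beta}dx)$. Its inverse is $O(1/\kappa)$ into $L^2$, and hence into $\mathcal D$. The discarded terms are $O(\epsilon_1\kappa):\mathcal D\to L^2$, so a Neumann series restores them. The same argument applies to the conjugate data, whose operator is $L^*$ by Green's formula. Duality gives the second bound.

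By (1.3) and (2.1), the kernel of $R^2$ on the plane has diagonal
$$T(y)=\rho(y)\int\rho\,v\,\overline{v^*}\,dx,\qquad v=L^{-1}\delta_y,\quad v^*=(L^*)^{-1}\delta_y .$$
A superscript $+$ denotes the same objects on the half-plane, and $\Delta=T^+-T$. A subscript $y$ or $y'=(0,y_2)$ means that the data are frozen at that point. Freezing preserves admissibility.

**Lemma 2.1.** *Let the data be $\kappa$-admissible. Put $r=\min\big(h/\kappa,\ \mu^{-1}(1+h/\kappa)\big)$ and $s=\langle y_1/h\rangle$. Then*
$$|\Delta(y)|\le C\kappa^{-C}h^{-2}s^{-4},\qquad |\Delta(y)-\Delta_{y'}(y)|\le C\kappa^{-C}h^{-1}s^{-3},\tag{2.2}$$
$$|T(y)-T_y(y)|\le Ch^{-2}r^2\kappa^{-3}(\kappa^{-1}+\nu^{-1}).\tag{2.3}$$

*Proof of (2.2).* Here $\lesssim$ allows a fixed power of $1/\kappa$. Let $w=\langle(x-y')/h\rangle$ and $w_1=\langle x_1/h\rangle^{-6}$. Both weights respect the boundary condition. If $h$ is replaced in them by $Ch/\kappa$, conjugation changes $L$ by a small multiple of $\kappa$. Hence (2.1) survives conjugation by $w$, $w_1$ or $ww_1$, with a loss $\kappa^{-C}$. This gives
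$$\|wv\|\lesssim h^{-1}s,\qquad \|ww_1v\|\lesssim h^{-1}s^{-5}.$$
The coefficients of $L-L_{y'}$ are $O(hw)$, so the resolvent identity gives
$$\|v-v_{y'}\|\lesssim s,\qquad\|w_1(v-v_{y'})\|\lesssim s^{-5}.$$
The same bounds hold for $v^+$ and for the adjoints. This settles the case $y_1\le2h$.

For $y_1>2h$ extend $v^+$ by zero. With $\zeta=\zeta(x_1/h)$,
$$v^+-v=(\zeta-1)v-(L^+)^{-1}[L,\zeta]v .$$
The right side involves only $v|_{x_1\le h}$. On the plane we may replace $w_1$ by a smooth weight equal to $1$ for $x_1\le0$ and to $w_1$ for $x_1\ge h$. Thus $\|w(v^+-v)\|\lesssim h^{-1}s^{-5}$. By the resolvent identity, freezing changes $v^+-v$ by $\lesssim s^{-5}$ in $L^2$. Inserting these bounds in the formulas for $T^+$ and $T$ gives (2.2).

*Proof of (2.3).* First,
$$\|[x_j,L^{-1}]\|\le Cr/\kappa.$$
One bound follows from $[x_j,L^{-1}]=L^{-1}[L,x_j]L^{-1}$. For the other, write $x_j=(x_j+Y_j)-Y_j$. By (1.2), $[L,x_j+Y_j]$ is $O(h/\mu):H^2\to L^2$. By (2.1), $Y_jL^{-1}$ and $L^{-1}Y_j$ are $O(\mu^{-1}\kappa^{-1})$.

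Now let $w=\langle(x-y)/r\rangle$, and note that $r\ge h$. The commutator bound, the elliptic estimate and duality show that (2.1) holds for $w^{\pm1}L^{-1}w^{\mp1}$ without loss.

Write $L-L_y=L_1+L_2$, where $L_1$ contains the linear Taylor terms of $e^\beta G$ and $e^\beta U$ at $y$. The coefficients of $L_1$ and $L-L_y$ are $O(rw)$. Those of $L_2$ are $O(r^2w^2/\nu)$. We have $v=v_0+v_1+v_2$, where
$$v_0=L_y^{-1}\delta_y,\qquad v_1=-L_y^{-1}L_1v_0,\qquad v_2=-L^{-1}\big((L-L_y)v_1+L_2v_0\big).$$
These satisfy
$$\|wv_0\|\le\frac C{h\kappa},\qquad\|v_1\|+\|v-v_0\|\le\frac{Cr}{h\kappa^2},\qquad\|w^{-1}v_2\|\le\frac{Cr^2}{h\kappa^2}\Big(\frac1\kappa+\frac1\nu\Big).$$
Expand $v^*$ and $\rho$ in the same way. Up to the error in (2.3), $T-T_y$ is the sum of the three terms linear in $v_1$, $v_1^*$ and $\nabla\rho(y)\cdot(x-y)$.

These terms vanish by parity. The reflection $u\mapsto e^{2i\mu y_1(x_2-y_2)/h}u(2y-x)$ fixes $\delta_y$ and anticommutes with $P_j$ and $x-y$. So $v_0,v_0^*$ are even and $v_1,v_1^*$ are odd. ∎

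### 2.2. Inner and boundary boxes

Work in coordinates (1.1) attached to some curve. Let $Q$ be a square of side $\gamma$, let $0<\ell\le1$, and suppose that
$$|x_1|\le\epsilon\ell\ \text{ and }\ \ell\le\partial_2W\le C\ell\ \text{ on }4Q,\qquad \nu:=\ell\gamma\ge h/\epsilon,\tag{2.4}$$
where $\epsilon$ is a small constant. We consider two cases.

- **Inner box.** The function $\psi$ is supported in a $d\times\gamma$ rectangle in $Q\cap X$, at distance at least $d$ from $\partial X$, and $\partial_2^k\psi=O(\gamma^{-k})$. Also $(\mu d)^{k_0}\ge c\mu$ for a fixed $k_0$. The auxiliary operators act on the plane.
- **Boundary box.** The curve is $\partial X$, the rectangle is $Q$ and is centred on $\partial X$, $d=\gamma\asymp1$, and $\psi\in C_0^\infty(Q)$ has bounded derivatives. The auxiliary operators act on the half-plane.

By polarization we may assume $\psi=\rho\varphi^2$. Here $\varphi$ is real, obeys the same bounds as $\psi$, and is supported within $d/10$ of the rectangle.

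Choose a map $(\phi_1(x_1),\phi_2(x_2))$ of $\mathbb R^2$ into $4Q$ which is the identity on $3Q$, with $\phi_j'\ge0$ and $\phi_j^{(k)}=O(\gamma^{1-k})$. Compose $G$, $\beta=\log(\rho F)$, $f=1/F$ and $W$ with it. This defines a self-adjoint operator $A^0$ on $\mathcal D$ that agrees with $A$ on $3Q\cap X$. It has $\partial_2W\ge0$ everywhere.

Choose also an absorbing potential $\omega\ge0$ with $\omega=0$ on $2Q$, $\omega=\nu$ outside $3Q$, and $\partial^\alpha\omega=O(\nu\gamma^{-|\alpha|})$.

Fix $z_0<0$ with $-W-z_0f/2\ge1$, and let $\Gamma$ be the broken line $z_0\to i\to0$. Put
$$R(z)=(A^0-z)^{-1}\ \text{ on }[z_0,i],\qquad R(z)=(A^0-iF\omega-z)^{-1}\ \text{ on }[i,0).$$
On the first segment the data are admissible with $\kappa\asymp1$. On the second, $z=it$ and $U=-W-itf-i\omega$, which gives only $\kappa\asymp t$.

### 2.3. Complex translation

Fix $z=it$ with $0<t\le1$. Adjoin to $a$ any cut-off functions under consideration. For small $\theta>0$ and complex $w$ with $|w|\le\theta^2$, put
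$$a_{\theta,w}=\sum_{k\le N}\frac{(i\theta\gamma\partial_2)^k}{k!}\,a+w\,(\gamma\partial_2)^{N+1}a .$$
These data are admissible with
$$\kappa=c\,\theta(\nu+t)\qquad(0<\theta\le\theta_N).\tag{2.5}$$
Indeed, $(\gamma\partial_2)^kW=O(\nu)$ for $k\ge1$, so
$$-\operatorname{Im}U_{\theta,w}=\theta\gamma\,\partial_2W+tf+\omega+O\big(\theta^2(\nu+t)\big)\ge c\,\theta(\nu+t).$$
Since $\partial_2^kG=O(x_1)$ on $4Q$ before the extension, (2.4) gives $|\operatorname{Im}G_{\theta,w}|\le C\epsilon\theta\nu$. The two gradient terms in the definition of admissibility are $O(h\theta)$, hence also $O(\epsilon\theta\nu)$.

The next lemma allows us to compute as if $\theta$ were $1$.

**Lemma 2.2.** *Let $\Phi$ be a holomorphic function of the data with values in a Hilbert space. Suppose that the translation $a\mapsto a(x_1,x_2+s)$ multiplies $\Phi$ by $e^{-isB}$, where $B$ is self-adjoint and $B\ge b\ge0$. If $\|\Phi[a_{\theta,w}]\|\le M\theta^{-q}$ and $N\ge q+2$, then*
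$$\|\Phi[a]\|\le C_NM(1+\gamma b)^{q+1-N}.$$

*Proof.* We have
$$\partial_\theta a_{\theta,0}=i\gamma\partial_2a_{\theta,0}-i\frac{(i\theta)^N}{N!}(\gamma\partial_2)^{N+1}a .$$
Cauchy's inequality gives $\|\partial_w\Phi\|\le M\theta^{-q-2}$ at $w=0$. Thus $\Phi(\theta)=\Phi[a_{\theta,0}]$ satisfies $\Phi'=\gamma B\Phi+O(M\theta^{N-q-2})$. It is continuous at $\theta=0$ because $t>0$. Integrate $(e^{-\theta\gamma B}\Phi)'$ over $(0,\theta_N)$. ∎

The functions $\Phi$ used below are built from multiplications, the projections $\Pi_I$ and $L^{-1}$. They are holomorphic for the $C^2$ norm of the data, with the cut-offs supported in a fixed compact set.

Let $S=\varphi\Pi_I$, regarded as a map $L^2(dx)\to L^2(\rho\,dx)$, so that $S^*=\Pi_I\varphi\rho$. For an inner box we take $I=\mathbb R$. For a boundary box we partition $\mathbb R$, using a dyadic number $\lambda_*\ge4$ with $\lambda_*\asymp\mu^{1/2}$. To each interval we attach two numbers:

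| box | $I$ | $m_I$ | $t_I$ |
|---|---|---|---|
| inner | $\mathbb R$ | $d\gamma h^{-2}$ | $h/(\mu d)$ |
| boundary | $(-\infty,4)$ | $\mu^{-1}h^{-2}$ | $h$ |
| boundary | $[\lambda,2\lambda)$, dyadic $4\le\lambda<\lambda_*$ | $\lambda\mu^{-1}h^{-2}$ | $h\lambda^{-2}$ |
| boundary | $[\lambda,\infty)$, $\lambda=\lambda_*$ | $h^{-2}$ | $h\lambda^{-2}$ |

By (1.4) and Lemma 1.1, $\|S^*:H^2\to L^2\|_2^2\le Cm_I$. For either box,
$$\sum_ISS^*=\psi,\qquad\sum_Im_It_I/\nu\le C(\hbar\ell)^{-1}.\tag{2.6}$$
For $\bar y\ge1$ define the frozen trace
$$\mathcal T(z)=\int\psi(y)T_y(y)\,dy+\int_{0<y_1<\bar y}\psi(y')\Delta_{y'}(y)\,dy,$$
omitting the second term for an inner box.

**Corollary 2.3.** *For $0<t\le1$ and $z\in\Gamma\setminus\{0\}$, uniformly in $\bar y$,*
$$|\operatorname{Tr}S^*R(it)^2S|\le Cm_I(\nu+t)^{-2},\qquad\|R(it)S\|_2^2\le Cm_I/(\nu t),\tag{2.7}$$
$$|\operatorname{Tr}\psi R(z)^2-\mathcal T(z)|\le Cd\gamma\min(\nu^{-2},\hbar^{-2})\,\nu^{-1}(\nu+|z|)^{-3}.\tag{2.8}$$
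*For a boundary box, $I\subset[\lambda,\infty)$ with $\lambda\ge4$, and a fixed $\chi\in C_0^\infty$,*
$$\|\Pi_{(-\infty,\lambda/2)}\,\chi R(it)S\|_2=O(h^\infty).\tag{2.9}$$

*Proof.* For the data $a_{\theta,w}$, the trace in (2.7) is $O(m_I\kappa^{-2})$ by (2.1). It is translation invariant, so (2.5) and Lemma 2.2 with $B=0$ give the first bound.

Dissipativity gives $t\|R(it)S\|_2^2\le\operatorname{Tr}\operatorname{Im}S^*R(it)S$. At $t=1$ the right side is at most $C\|R(i)S\|_2^2\le Cm_I$. Integrating $R'=R^2$ from $i$ to $it$ gives the second bound.

On the vertical segment, (2.8) follows from Lemma 2.1 and Lemma 2.2 with $B=0$. In (2.3) we use $r\le C\theta^{-1}h\min(\nu^{-1},\hbar^{-1})$. For a boundary box, (2.2) and $\psi(y)-\psi(y')=O(y_1)$ bound the remaining terms by $C\theta^{-C}$. On $[z_0,i]$, Lemma 2.1 applies directly.

For (2.9), let $\Phi$ be the operator in question. For the deformed data its Hilbert–Schmidt norm is $O(h^{-1}\theta^{-1})$. Translation multiplies its Fourier kernel by $e^{-is(\xi'-\xi)/h}$, where $\xi'\ge\lambda$ and $\xi<\lambda/2$. Apply Lemma 2.2 with $b=1/h$ and $N$ large. ∎

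## 3. Most non-degenerate case

### 3.1. Tauberian estimate

We now compare $R(z)$ with the true resolvent $R_A(z)=(A-z)^{-1}$.

**Lemma 3.1.** *For $t_I\le t\le1$,*
$$\|R_A(it)S\|_2^2\le\frac{Cm_I}{\nu t},\qquad\big|\operatorname{Tr}S^*\big(R_A(it)-R(it)\big)S\big|\le\frac{Cm_It_I^2}{\nu t^2}.\tag{3.1}$$
*For $t\ge1$ the trace norm of $\varphi\big(R_A(it)-(A^0-it)^{-1}\big)\varphi$ is $O(h^\infty t^{-2})$.*

*Proof.* **Cut-offs.** Let $\chi=1$ near $\operatorname{supp}\varphi$ be supported within $d/2$ of the rectangle, with $\partial^\alpha\chi=O(d^{-|\alpha|})$. For an inner box take the Taylor polynomial of $\chi$ evaluated at the guiding centre:
$$\hat\chi=\sum_{|\alpha|\le k_0}\frac{\partial^\alpha\chi}{\alpha!}\,Y_1^{\alpha_1}Y_2^{\alpha_2}.$$
By (1.2) its commutator with $P_j$ telescopes:
$$[P_j,\hat\chi]=-ih\sum_{|\alpha|=k_0}\frac{\partial_j\partial^\alpha\chi}{\alpha!}\,Y_1^{\alpha_1}Y_2^{\alpha_2}.$$
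As a polynomial in $P$, this has coefficients $O(hd^{-1}(\mu d)^{-k_0})=O(h/(\mu d))$. The commutator of $\hat\chi$ with a smooth function also has coefficients $O(h/(\mu d))$. Hence so does $K=[A,\hat\chi]$.

For a boundary box take $\partial_1\chi=0$ near $x_1=0$, and put $\hat\chi=\chi+\zeta(\mu x_1)\nabla\chi\cdot Y$. This preserves the boundary condition. Now $K$ has order two. Its coefficients are $O(h/\mu)$ where $\mu x_1\ge1$ and $O(h)$ elsewhere.

**Commutator bound.** Let $u=R(it)S$. Let $\Sigma\subset2Q\setminus\operatorname{supp}\varphi$ be a neighbourhood of $\operatorname{supp}\nabla\chi$ of width $\asymp d$, so that $(A-it)u=0$ in $\Sigma$. We claim that
$$\|Ku\|_2\le Ct_I\|\mathbf 1_\Sigma u\|_2+O(h^\infty).\tag{3.2}$$
For the first two rows of the table this is the local elliptic estimate.

For the other rows, multiply a vector in the range of $u$ by a cut-off supported inside $\Sigma$ and equal to $1$ near $\operatorname{supp}\nabla\chi$. Call the result $v$. Its $H^4$ norm is controlled by the $L^2(\Sigma)$ norm of that vector. Split $v=v_++v_-$ at the frequency $hD_2=\lambda/2$. Where $\mu x_1\le1$ we have $P_2\ge\lambda/4$ on $v_+$. This and interpolation give
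$$\|v_+\|_{H^2(\mu x_1\le1)}\le C\lambda^{-2}\|v\|_{H^4},\qquad\|v_-\|_{H^2}\le C\lambda^{-2}\|v\|_{H^4}+C\lambda^2\|v_-\| .$$
Sum the squares over an orthonormal basis. The last term is negligible by (2.9), and $h/\mu\le Ch\lambda^{-2}$. This proves (3.2).

**Comparison.** Since $(A-it)\hat\chi u=S+Ku$, and the same holds for $A^0-iF\omega$,
$$R_AS=\hat\chi u-R_AKu,\qquad(1-\hat\chi)u=-RKu .\tag{3.3}$$
We omit the $O(h^\infty)$ terms, which the right sides of (3.1) absorb. The first identity gives $\|R_AS\|_2\le C\|u\|_2$. With (2.7) this is the first bound in (3.1).

Apply the second identity and (3.2) to a smaller cut-off that vanishes on $\Sigma$. This gives $\|\mathbf 1_\Sigma u\|_2\le C(t_I/t)\|u\|_2$, and so $\|Ku\|_2\le C(t_I^2/t)\|u\|_2$. Now $S^*(R_A-R)S=-S^*R_AKu$, and $\|S^*R_A\|_2=\|R_AS\|_2$ because $R_A$ is normal. The second bound follows.

For $t\ge1$ repeat the argument with $S=\varphi$, $\omega=0$ and $N$ nested ordinary cut-offs. Caccioppoli's inequality gives (3.2) with $h/d$ in place of $t_I$ and no additive term, uniformly in $t$. Also $\|u\|_2\le C/h$. So the trace norm is at most $C_Nh^{-2}(h/d)^Nt^{1-N}$, and $h/d\le Ch^{1/k_0}$. ∎

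Pleijel's approximation to the step function is
$$p(\tau)=\frac1\pi\Big(\operatorname{arccot}\tau-\frac\tau{1+\tau^2}\Big)=\frac2\pi\int_\tau^\infty\frac{ds}{(1+s^2)^2}.$$
It satisfies $|\mathbf 1_{\tau<0}-p(\tau/t)|\le Ct^2/(\tau^2+t^2)$. Direct integration gives
$$p(\tau/t)=\frac12-\frac1\pi\int_0^\infty\operatorname{Re}\frac{ds}{\tau-i\max(s,t)}=-\frac1\pi\operatorname{Im}\int_{z_0}^{it}\frac{z\,dz}{(\tau-z)^2},\tag{3.4}$$
the last expression being valid for $\tau>z_0$.

The first formula in (3.4) and Lemma 3.1 give $\operatorname{Tr}\psi p(A)=\operatorname{Tr}\psi p(A^0)+O(h^\infty)$. The second expresses $\operatorname{Tr}\psi p(A^0)$ as an integral over $[z_0,i]$.

By (3.1), replacing $\mathsf E$ by $p(A/t_I)$ changes $\operatorname{Tr}S^*\mathsf ES$ by $O(m_It_I/\nu)$. Moreover,
$$\operatorname{Tr}S^*\big(p(A/t_I)-p(A)\big)S=-\frac1\pi\operatorname{Im}\int_i^{it_I}z\operatorname{Tr}S^*R_A(z)^2S\,dz .$$
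After an integration by parts, (3.1) shows that replacing $R_A$ by $R$ here costs $O(m_It_I/\nu)$. By (2.7), extending the integral to $0$ costs no more. Summing over $I$ and using (2.6), we obtain
$$\operatorname{Tr}\psi\mathsf E=-\frac1\pi\operatorname{Im}\int_\Gamma z\operatorname{Tr}\psi R(z)^2\,dz+O\big((\hbar\ell)^{-1}\big).\tag{3.5}$$

### 3.2. From Tauberian to magnetic Weyl formula

**Proposition 3.2.** *For an inner or a boundary box,*
$$\mathsf R(\psi)\le C(\hbar\ell)^{-1}+Cd\gamma\,\nu^{-2}\min(\nu^{-2},\hbar^{-2}).\tag{3.6}$$

*Proof.* Replace $\operatorname{Tr}\psi R^2$ by $\mathcal T$ in (3.5). By (2.8) this costs the second term of (3.6).

At each freezing point $q\in\operatorname{supp}\psi$ we have $\omega=0$. The frozen operator is therefore the self-adjoint operator $A_q=F(q)\big(\sum G^{jk}(q)P_jP_k-W(q)\big)$. Stop the contour at $it$. By (3.4) it produces the diagonals of $p(A_q/t)$, which are $O(h^{-2})$ by (1.3).

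As $t\to0$, these diagonals tend to (1.5), or to its version on the plane, with $\tau=W(q)$. The exception is when $W(q)$ is a Landau level, and this happens only on a null set because $\partial_2W\ne0$. We obtain the two integrals in (0.2), with the integral defining $\mathcal N_b$ cut at $\bar y/r_0$. Let $\bar y\to\infty$ and use Lemma A.1. ∎

**Theorem 3.3.** *Let $F\ge\epsilon_0$ and $|\nabla W|\ge\epsilon_0$ on $\operatorname{supp}\psi$, and let (0.3) hold. Then $\mathsf R(\psi)\le C\mu^{-1}h^{-1}$ for $1\le\mu\le h^{-1}$.*

*Proof.* Cover $\operatorname{supp}\psi\cap\bar X$ by boundedly many boxes with $d=\gamma\asymp\ell\asymp1$. At an interior point, use coordinates attached to a curve transversal to the level line of $W$. Apply (3.6) to a partition of unity. ∎

## 4. Generic case

Assume (0.4) and $h^{\delta-1}\le\mu\le h^{-1}$ with $0<\delta<\frac14$. Put $\Lambda=h^{-\delta}$, so that $\Lambda^{-1}\le\hbar\le1$. We write $\lessapprox$ for an inequality up to a factor $C_\delta\Lambda^{C_0}$, where $C_0$ is an absolute constant.

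Use coordinates attached to $\partial X$, and let $W_0(x_2)$ and $F_0(x_2)$ be the boundary values of $W$ and $F$. By Theorem 3.3 we may assume that $\psi$ is supported in a small fixed neighbourhood of a critical point $x_2=0$ of $W_0$. There $|W_0''|\asymp1$ and $|W_0'|\asymp|x_2|$. Put
$$d_0=h\Lambda^2,\qquad\psi_0=\psi\cdot\big(1-\zeta(x_1/d_0)\big).$$

### 4.1. Analysis in the inner zone

Split $\psi-\psi_0$ into dyadic layers $x_1\asymp d\gtrsim d_0$. Since $\mu d\gtrsim\Lambda$, we may take any $k_0\ge1/\delta$.

The part $|x_2|\asymp\ell\ge d^{1/2}$ of a layer is covered by $O(1)$ inner boxes with $\gamma\asymp\ell$ and $\nu\asymp\ell^2$. By (3.6), each contributes $O(\hbar^{-2}\ell^{-1})$.

The part $|x_2|\lesssim d^{1/2}$ is covered by $O(d^{-1/2})$ squares of side $\asymp d$. For these we use coordinates attached to a curve through the critical point, transversal to the level line of $W$. They are inner boxes with $\ell\asymp1$ and $\nu\asymp d$, and each contributes $O(\hbar^{-2})$.

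Summing the geometric series in $\ell$ and $d$ gives
$$\mathsf R(\psi-\psi_0)\le C\hbar^{-2}d_0^{-1/2}\lessapprox h^{-1/2}.\tag{4.1}$$

### 4.2. Analysis in the boundary zone

**Proposition 4.1.** $\mathsf R(\psi_0)\lessapprox h^{-1/2}$.

*Proof.* Below, $\chi,\chi',\chi''$ are fixed smooth functions supported in the chart and independent of $x_1$ near the boundary.

**Step 1: a priori bounds.** Let $\mathsf E_\tau=\mathbf 1_{[-2\tau,-\tau)}(A)$ with $\tau$ large, and let $\chi'=1$ near $\operatorname{supp}\chi$. Sum the localization inequality
$$\operatorname{Re}\langle\chi^2Au,u\rangle\ge-C\|\chi u\|^2-Ch^2\|\chi'u\|^2$$
over an orthonormal basis of the range of $\mathsf E_\tau$. This gives $\|\chi\mathsf E_\tau\|_2^2\le Ch^2\tau^{-1}\|\chi'\mathsf E_\tau\|_2^2$. Also $\|\chi'\mathsf E_\tau\|_2\le C\tau/h$ by (1.4). Iterating, we get $\|\chi\mathsf E_\tau\|_2=O((h/\tau)^\infty)$.

Hence $\chi A^k\mathsf E$ is uniformly bounded into $L^2$, and by ellipticity into every $H^m$. By (1.4),
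$$\|P^\alpha\chi A^k\mathsf E\|_2\le C/h,\qquad\|\psi_0\mathsf E\|_2\lessapprox h^{-1/2}.\tag{4.2}$$
We also note from (1.1) that
$$A=F_0(\bar A-W_0)+\sum_{|\alpha|\le2}(x_1c_\alpha+hc_\alpha')P^\alpha\tag{4.3}$$
with uniformly smooth $c_\alpha,c'_\alpha$.

**Step 2: coherent states.** The band functions and eigenfunctions of $\bar A$ are
$$E_j(\xi)=\hbar\lambda_j(\xi/\sqrt\hbar),\qquad u_j(x_1,\xi)=r_0^{-1/2}\upsilon_j(x_1/r_0,\xi/\sqrt\hbar).$$
Fix a normalized $g\in C_0^\infty(-1,1)$. For $j\le\Lambda^2$, $|\xi|\le2\Lambda^3$ and $y\in\mathbb R$, define a unit vector $\phi=\phi_{j,y,\xi}\in L^2(dx)$ by its Fourier transform in $x_2$:
$$\hat\phi(x_1,\xi')=u_j(x_1,\xi')\,h^{-1/4}g\big((\xi'-\xi)/\sqrt h\big)\,e^{-iy\xi'/h}.$$
Lemma A.2 and Taylor's formula give
$$\|(x_2-y)^k\phi\|\lessapprox h^{k/2},\qquad\|x_1^kP^\alpha\phi\|\lessapprox h^k\qquad(k,|\alpha|\le2),$$
$$\|(\bar A-E_j(\xi))\phi\|\lessapprox h^{1/2}|E_j'(\xi)|+h.\tag{4.4}$$
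Put
$$Z=\sum_j\iint|\phi\rangle\langle\phi|\,\frac{dy\,d\xi}{2\pi h}.$$
In the band representation of $\bar A$, this is multiplication by a function of $(j,\xi')$ with values in $[0,1]$. It equals $1$ for $j\le\Lambda^2$, $|\xi'|\le\Lambda^3$, and it vanishes for $j>\Lambda^2$.

**Step 3: inserting $Z$.** Let $\Pi=\Pi_{(-\infty,\Lambda^3)}$. We claim that
$$\|\mathbf 1_{x_1\le d_0}(1-Z)\chi\mathsf E\|_2\lessapprox1 .\tag{4.5}$$
On the range of $1-\Pi$ we have $P_2\ge\Lambda$ where $x_1\le d_0$. So $\mathbf 1_{x_1\le d_0}(1-\Pi)\chi\mathsf E$ is negligible by (4.2). The operator $\mathbf 1_{x_1\le d_0}Z(1-\Pi)$ has negligible norm by (A.1).

It remains to treat $Z'=(1-Z)\Pi$. This commutes with $\bar A$, and $\bar A\ge\Lambda$ on its range. Since $0\le\mu x_1=hD_2-P_2$, we have $\|\Pi x_1v\|\le\mu^{-1}(\Lambda^3\|v\|+\|P_2v\|)$. Thus (4.2) and (4.3) give
$$\|Z'\chi A^k\mathsf E\|_2\le\Lambda^{-1}\|Z'\bar A\chi A^k\mathsf E\|_2\le\Lambda^{-1}\big(\|Z'\chi'A^{k+1}\mathsf E\|_2+\|Z'\chi''A^k\mathsf E\|_2+C\Lambda^4\big),$$
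where $\chi'=\chi/F_0$ and $\chi''=\chi W_0$. Iterate $\lceil1/\delta\rceil$ times and finish with (4.2). This proves (4.5).

Take $\chi=1$ near $\operatorname{supp}\psi$. By (4.2), (4.5) and the Schwarz inequality, $\operatorname{Tr}\psi_0\mathsf E$ differs by $\lessapprox h^{-1/2}$ from
$$\operatorname{Tr}Z\chi\mathsf E\psi_0=\sum_j\iint\langle\chi\mathsf E\psi_0\phi,\phi\rangle\frac{dy\,d\xi}{2\pi h}.\tag{4.6}$$
Choose a small fixed $y_0$ with $\operatorname{supp}\psi\subset\{|x_2|\le y_0/2\}$. The range $|y|>y_0$ contributes $\lessapprox1$, since there $\|\psi_0\phi\|\lessapprox h/y^2$.

**Step 4: the states are quasimodes.** For $|y|\le y_0$ put
$$q=E_j(\xi)-W_0(y),\qquad\varepsilon=h^{1/2}\big(|E_j'(\xi)|+|W_0'(y)|\big)+h.$$
By (4.3) and (4.4), $\|(A-F_0(y)q)\chi\phi\|\lessapprox\varepsilon+h^{1/2}|q|$. The spectral theorem then gives
$$\|(\mathsf E-\mathbf 1_{q<0})\chi\phi\|\lessapprox h^{1/2}+\varepsilon/(|q|+h).$$
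The adjoint of $\chi\mathsf E\chi$ in $L^2(dx)$ is $\rho\chi\mathsf E\chi\rho^{-1}$. On $\chi\phi$ we may replace $\rho^{-1}$ by $\rho(0,y)^{-1}$ with an error $\lessapprox h^{1/2}$. Likewise we may replace $\psi_0$ by $\psi_0(x_1,y)$ and $u_j(\cdot,\xi')$ by $u_j(\cdot,\xi)$. Therefore
$$\Big|\langle\chi\mathsf E\psi_0\phi,\phi\rangle-\mathbf 1_{q<0}\int\psi_0(x_1,y)u_j(x_1,\xi)^2dx_1\Big|\lessapprox h^{1/2}+\frac{\varepsilon}{|q|+h}.$$
Each of $E_j$ and $W_0$ has at most two intervals of monotonicity (for $E_j$, see the appendix), and $|W_0''|\asymp1$. Hence
$$\int\frac{|E_j'|\,d\xi}{|q|+h}+\int\frac{|W_0'|\,dy}{|q|+h}\le C|\log h|,\qquad\int\frac{h\,dy}{|q|+h}\le Ch^{1/2}.$$
The total error in (4.6) is therefore $\lessapprox h^{-1/2}$.

The restrictions on $j$ and $\xi$ can now be dropped. If $j>\Lambda^2$ or $\xi<-2\Lambda^3$, then $q>0$. The range $\xi>2\Lambda^3$ is negligible by (A.1). So, up to an error $\lessapprox h^{-1/2}$, $\operatorname{Tr}\psi_0\mathsf E$ equals
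$$\frac\mu h\int\psi_0\,\big(\mathcal N(W_0/\hbar)+n(x_1/r_0,W_0/\hbar)\big)\,dx .$$

**Step 5: comparison with (0.2).** On $\operatorname{supp}\psi_0$, the values $\mathcal N(W_0/\hbar)$ and $\mathcal N(W/\hbar)$ differ only if $W_0$ lies within $Cd_0$ of one of $O(\Lambda)$ Landau levels. Exchanging them costs $\lessapprox h^{-2}d_0^{3/2}\lessapprox h^{-1/2}$.

In the term with $n$, replace $\psi_0$ by $\psi(0,x_2)$. On $x_1\le d_0/2$ this costs $Ch^{-2}d_0^2\lessapprox1$, because $\mu h^{-1}|n|\le Ch^{-2}$ by (1.3). On $x_1\ge d_0/2$ the cost is negligible by Lemma A.1. ∎

### 4.3. Final results

Theorem 3.3, estimate (4.1) and Proposition 4.1 prove the following.

**Theorem 4.2.** *Let $A$ be the operator (0.1) with the Dirichlet or the Neumann condition. Let $F\ge\epsilon_0$ and $|\nabla W|\ge\epsilon_0$ on $\operatorname{supp}\psi$.*

*(i) Under (0.3), $\mathsf R(\psi)\le C\mu^{-1}h^{-1}$ for $1\le\mu\le h^{-1}$.*

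*(ii) Under (0.4), $\mathsf R(\psi)\le C_\delta h^{-1/2-C_0\delta}$ for $h^{\delta-1}\le\mu\le h^{-1}$ and $0<\delta<\frac14$. The constant $C_0$ is absolute.*

**Remark 4.3.** Part (i) gives Theorems 2.7, 3.1 and 3.16(i) of [I].

Parts (ii)–(v) of [I, Theorem 3.16] assume the same range of $\mu$ as our part (ii), and their hypotheses imply ours. Each of their bounds contains the term $\mu^{1/6}h^{-1/3-\sigma}\ge h^{-1/2-\sigma+\delta/6}$. The small exponents $\sigma,\delta$ are left unspecified there. We read the statement as holding for every $\sigma>0$ once $\delta$ is small enough, and part (ii) then implies all four bounds.

The Neumann bound in [I] also contains $\mu^{7/9}h^{1/9-\sigma}$, which is about $h^{-2/3}$. Part (ii) removes this term. The assumption $V\le-\epsilon_0$ made there is not needed.

**Remark 4.4.** The bound in (ii) cannot be replaced by $Ch^{-1/2}$. Take $\mu h=1$ and $A=\bar A-W$ with the Dirichlet condition and $W=1+h-x_1-x_2^2$. Let $\psi\ge0$ equal $1$ near $0$. The bulk term is $O(h^{-1/2})$.

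For $\tau\le1$ we have $\mathcal N_b(\tau)=0$. For $1<\tau<3$, (A.1) and (A.2) give $\mathcal N_b(\tau)=-\eta/2\pi$, where $\lambda_0(\eta)=\tau$. Here $\eta\to+\infty$ as $\tau\downarrow1$. So the boundary term multiplied by $h^{1/2}$ tends to $-\infty$. Since $\operatorname{Tr}\psi\mathsf E\ge0$, we get $h^{1/2}\mathsf R(\psi)\to\infty$.

## Appendix. Eigenvalues of the half-line oscillator

### A.1. Basic properties

The eigenvalues $\lambda_j(\eta)$ are simple and analytic. With $\eta_-=\max(-\eta,0)$, the min-max principle gives
$$\max(2j-1,\eta_-^2)<\lambda_j(\eta)\le C(j+1+\eta_-^2).$$
A normalized eigenfunction $\upsilon$ with eigenvalue $\lambda$, on the half-line or on the line, obeys the standard Agmon estimate
$$\int_{|s-\eta|\ge M}(\upsilon^2+\upsilon'^2)\,ds\le Ce^{-cM^2}\qquad\text{for }M\ge C(1+\lambda)^{1/2}.\tag{A.1}$$
Let $\bar\upsilon_j$ be the Hermite functions. For $\eta\ge C(j+1)^{1/2}$ and a suitable choice of sign,
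$$|\lambda_j(\eta)-2j-1|+\|\upsilon_j(\cdot,\eta)-\bar\upsilon_j(\cdot-\eta)\|\le Ce^{-c\eta^2}.\tag{A.2}$$
To see this, cut off the eigenfunctions of either problem at $|s-\eta|=\eta/2$ and use them as trial functions for the other. The eigenfunction bound follows because the gaps on the line equal $2$.

The Feynman–Hellmann formula and an integration by parts give the Dauge–Helffer identity [DH]:
$$\lambda_j'=(\eta^2-\lambda_j)\,\upsilon_j(0)^2-\partial_s\upsilon_j(0)^2.$$
So the Dirichlet eigenvalues decrease. At a critical point of a Neumann eigenvalue we have $\lambda_j=\eta^2$, hence $\eta>0$ and $\lambda_j''=2\eta\,\upsilon_j(0)^2>0$. There is thus at most one critical point.

### A.2. Uniform estimates

**Lemma A.1.** *Let $W_0$ be bounded on a bounded interval, with $\operatorname{mes}\{|W_0-\tau|\le\varepsilon\}\le C\varepsilon^{1/2}$ for all $\tau$ and $\varepsilon>0$. (This holds under (0.3) or (0.4).) Then for $M\ge C\hbar^{-1/2}$,*
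$$\int\!\!\int_M^\infty|n(s,W_0(x_2)/\hbar)|\,ds\,dx_2\le Ce^{-cM^2}.$$

*Proof.* Only $j\le C/\hbar$ contribute. In the term $\mathcal N$ insert $1=\int\bar\upsilon_j(s-\eta)^2d\eta$, and compare the two integrands. For $\eta\le M/2$, both are exponentially small on $s\ge M$ by (A.1). For $\eta\ge M/2$ use (A.2). The conditions $\lambda_j(\eta)<W_0/\hbar$ and $2j+1<W_0/\hbar$ then differ only on a set of $x_2$ of measure $O(e^{-c\eta^2})$. Integrate in $\eta$ and sum over $j$. ∎

**Lemma A.2.** *Let $M\ge2$ and $j,|\eta|\le M$. Then $\lambda_{j+1}-\lambda_j\ge M^{-C}$. Consequently, for fixed $k,l,m$, both $|\partial_\eta^k\lambda_j|$ and $\|s^l\partial_s^m\partial_\eta^k\upsilon_j\|$ are at most $M^C$.*

*Proof.* Let $\varepsilon=\lambda_{j+1}-\lambda_j\le1$, $q=(s-\eta)^2$ and $s_0=\max(\eta,0)$. The Wronskian of $\upsilon_j$ and $\upsilon_{j+1}$ vanishes at $0$ and has derivative $\pm\varepsilon\upsilon_j\upsilon_{j+1}$. So its modulus is at most $\varepsilon$.

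Hence some normalized real combination $v$ of these two functions has $v(s_0)^2+v'(s_0)^2\le\varepsilon$. The function $f=-v''+(q-\lambda_j)v$ satisfies $\|f\|\le\varepsilon$. The energy $e=v'^2+(\lambda_j-q)v^2$ obeys $e'=-q'v^2-2fv'$. Since $q'$ has the sign of $s-s_0$, it follows that $e\le M^C\varepsilon$ everywhere.

On the other hand, $\int e=2\|v'\|^2-\langle f,v\rangle$. The inequality $1\le2\|sv\|\,\|v'\|$ gives $\|v'\|\ge M^{-C}$. By (A.1), the part of $\int e$ beyond $s=M^C$ is exponentially small. Thus $\varepsilon\ge M^{-C}$.

The bounds on derivatives follow by differentiating the eigenvalue equation in $\eta$, since the reduced resolvent has norm at most $M^C$. ∎
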